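# Competitive Equilibrium with Chores: Exact Algorithms and Hardness for Simple Disutilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study competitive equilibrium (CE) with divisible chores and linear disutilities. Chaudhury, Garg, McGlaughlin and Mehta compute an exact CE with equal incomes (CEEI) in time $\tilde O(n^2m^2/\alpha^2)$ when all disutilities are powers of $1+\alpha$. They also prove that the exchange model is PPAD-hard at inverse-polynomial error. We strengthen both results and prove a limit on exact computation.

- For powers of $1+\alpha$ with polynomially bounded exponents, we compute an exact CE in strongly polynomial time, for every $\alpha>0$ and arbitrary incomes.
- Exact CEEI has no pseudo-polynomial algorithm for integer disutilities, unless CLS has both polynomial-size circuits and quasi-polynomial algorithms.
- The exchange model is solvable in strongly polynomial time with two disutility values. With *any* three values, it is PPAD-hard at constant error.

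## 1 Introduction

A competitive equilibrium consists of prices and an allocation under which every item is assigned and every agent receives a best bundle subject to her budget. In the *exchange model*, the budget is the value of the agent's endowment. In the *Fisher model* it is a fixed number, and in the *CEEI model* these numbers are equal. We consider $n$ agents, $m$ divisible items and linear preferences.

**CE with goods.** For goods, even the exchange model has a strongly polynomial algorithm [GV19].

**CE with chores.** For chores, the set of equilibria can be disconnected [BMSY17]. Chaudhury, Garg, McGlaughlin and Mehta [CGMM22] give a combinatorial FPTAS for CEEI. They also give an exact $\tilde O(n^2m^2/\alpha^2)$ algorithm for *$\alpha$-rounded* instances, whose disutilities are powers of $1+\alpha$ with polynomially bounded exponents. This bound can be exponential in the input length. Our first result removes the dependence on $\alpha$ and the assumption of equal incomes.

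**Theorem 1.** *Consider a Fisher instance with arbitrary positive earning requirements and disutilities $(1+\alpha)^{k_{ij}}$, where $k_{ij}\in\{0,\dots,K\}$ and $K\ge1$. An exact CE can be found with $O(m^3K(K^2+\log m))$ minimum cut and minimum cost flow computations. For $K\le\mathrm{poly}(n,m)$, the algorithm is strongly polynomial.*

For equal incomes and moderate $\alpha$, the bound of [CGMM22] remains smaller.

Exact CE in the general Fisher model was recently shown to be CLS-complete [KMN26, LMTYZ26]. Both reductions use numbers of exponential precision, so they leave open a pseudo-polynomial algorithm. Our second result gives strong evidence against one, already for equal incomes.

**Theorem 2.** *Computing an exact CEEI, with positive integer disutilities written in unary, is CLS-hard under*

- *polynomial-time reductions with polynomial advice, and*
- *deterministic quasi-polynomial-time reductions.*

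*Thus an algorithm running in time $\mathrm{poly}(n,m,\max_{ij}d_{ij})$ would give every problem in CLS polynomial-size circuits and a quasi-polynomial algorithm.*

We do not obtain a uniform polynomial-time reduction. The only obstacle is constructing one number-theoretic object that depends on the input length alone (Lemma 8).

For the exchange model, [CGMM22] prove PPAD-hardness at error $1/\mathrm{poly}(n)$, using infinite disutilities and a growing number of finite values. Our third result classifies every fixed set of finite values.

**Theorem 3.** *Let $V$ be a finite set of positive rationals, and consider exchange instances with all disutilities in $V$.*

- *If $|V|\le2$, an exact CE can be computed with one minimum cut and one maximum flow.*
- *If $|V|\ge3$, there is a constant $\varepsilon>0$, depending only on $V$, for which finding a $(1-\varepsilon)$-approximate CE is PPAD-hard.*

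For example, take disutilities in $\{1,2,4\}$. Exact Fisher equilibria can then be found in strongly polynomial time, while approximate exchange equilibria are PPAD-hard.

**Organization of the rest of the paper.** Section 2 gives the model and the main ideas, and Section 3 discusses related work. Sections 4, 5 and 6 prove Theorems 1, 2 and 3.

## 2 Model and Technical Overview

Each chore $j\in[m]$ has unit supply, and agent $i\in[n]$ has disutility $d_{ij}\in(0,\infty)$ per unit of it. At positive prices $p$, her *wage* is $\lambda_i=\max_jp_j/d_{ij}$. A pair attaining this maximum is a *minimum pain per buck (MPB) edge*.

Agent $i$ must earn $B_i$. In the Fisher model $B_i$ is given. In the exchange model $B_i=\sum_jw_{ij}p_j$, where the endowments satisfy $w_{ij}\ge0$ and $\sum_iw_{ij}=1$.

**Definition** ([BCM22, CGMM22]). A *$(1-\varepsilon)$-approximate CE* consists of prices $p$ and a money flow $f\ge0$ on the MPB edges such that $\sum_if_{ij}=p_j$ for all $j$ and $\sum_jf_{ij}=(1\pm\varepsilon)B_i$ for all $i$. The allocation is $x_{ij}=f_{ij}/p_j$. The CE is *exact* if $\varepsilon=0$.

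For $S\subseteq[m]$, let $N(S)$ be the set of agents with an MPB edge into $S$. Let $I(S)$ be the set of agents all of whose MPB edges go into $S$. We write $p(S)$ and $B(A)$ for sums over sets. By Hall's theorem, $p$ is an exact CE price vector if and only if
$$p([m])=B([n])\quad\text{and}\quad p(S)\le B(N(S))\ \text{ for all }S.\tag{1}$$

### 2.1 Combinatorial Algorithm for the Fisher Model

We fix the price of a most expensive chore. We then raise the prices of under-demanded sets, and afterwards lower the prices of over-demanded sets. The second phase never creates an under-demanded set.

If the total price barely moves, we reach a CE, however small some incomes are. Otherwise a potential increases by $\Omega(\min\{\alpha,1\}^2/m^2)$. For small $\alpha$, one transportation problem brings the potential within $O(\alpha^2K^2)$ of its maximum, so $\alpha$ cancels.

### 2.2 CLS-Hardness for the CEEI Model

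Like [KMN26], we pass through quadratic programs with difference constraints. Like [LMTYZ26], we approximate squares by chains of maxima and minima.

Two further difficulties arise. First, with equal incomes every auxiliary variable contributes a quadratic term of non-negligible weight. We give each auxiliary variable a mirror image, and cancel these terms by a second tier of chains that also cancel their own terms. Second, we need exponential precision from small integers. We obtain it from products of small ratios that are exponentially close to one.

### 2.3 PPAD-Hardness for the Exchange Model

Three values suffice to build an inverter whose output chore has larger supply than its input chore. This permits circuits with feedback. The main issue is to exclude equilibria in which all prices are intermediate. We use a gadget whose output price is either a constant factor below one input or a constant factor above the other. Repeating it forces some price to an end of the price range.

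## 3 Further Related Work

The first FPTAS for CEEI with chores is due to [BCM22]. Our potential is the dual Eisenberg–Gale objective of [CKMN24] in logarithmic prices; a difference-of-convex treatment of that objective appears in [CJS24]. Exact equilibria can be computed in strongly polynomial time for a fixed number of agents or chores [BS19], and for disutility matrices of rank two [KMN26]. For two disutility values, [GMQ22] compute an envy-free and Pareto optimal division in strongly polynomial time.

## 4 Combinatorial Algorithm

Assume $\sum_iB_i=1$, and set
$$\gamma=1+\alpha,\qquad a=\ln\gamma,\qquad \eta=\frac{\min\{\alpha,1\}}{160m}.$$
The algorithm maintains $v\in\mathbb Z^m$ and prices $p_j$ proportional to $\gamma^{v_j}$. To *raise* a set $S$, we add one to $v_j$ and multiply $p_j$ by $\gamma$ for every $j\in S$. To *lower* $S$, we do the reverse. Define
$$G(v)=\sum_iB_i\min_j(k_{ij}-v_j),\qquad \Psi(v)=\ln\sum_j\gamma^{v_j}+aG(v).$$
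By integrality, raising $S$ decreases $G$ by $B(N(S))$, and lowering $S$ increases $G$ by $B(I(S))$.

### 4.1 Main Algorithm

If $\alpha\le1$, start from $v=0$. Otherwise, choose $j_0$ maximizing $\sum_iB_ik_{ij_0}$, and start with $v_{j_0}=K$ and all other coordinates zero. Then repeat the following *round*.

1. Set $p_j=\gamma^{v_j}/\sum_l\gamma^{v_l}$. Replace $v$ by an integer maximizer of $\langle p,\cdot\rangle+G(\cdot)$ with smallest coordinate zero, and recompute $p$ by the same formula. Let $j^*$ be a most expensive chore.
2. While some $S\not\ni j^*$ has $B(N(S))<(1+3\eta)p(S)$, raise $S$.
3. While $\max_{S\not\ni j^*}[B(I(S))-(1-3\eta)p(S)]>0$, lower a maximizer $S$.
4. Return $p/p([m])$.

Whenever $p([m])$ leaves $[1-\eta,1+\eta]$, we *abort* the round and begin a new one from the current $v$.

Step 1 solves the dual of the transportation problem with supplies $B$, demands $p$ and integer costs $k_{ij}$. This takes strongly polynomial time [Orl93]. By complementary slackness, every chore then has an MPB edge. Any chore $j$ with an MPB edge satisfies
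$$v_j\ge\max_lv_l-K,\tag{2}$$
so Step 1 produces $v\in[0,K]^m$. Each set in Steps 2 and 3 is found by a minimum cut.

**Lemma 4.** *The returned prices are CE prices.*

*Proof.* Step 2 ends with
$$B(N(T))\ge(1+3\eta)p(T)\quad\text{for all }T\not\ni j^*.\tag{3}$$
We show that lowering a maximizer $S$ preserves (3). Fix $T\not\ni j^*$. Comparing $S$ with $S\setminus T$ gives
$$B\big(I(S)\setminus I(S\setminus T)\big)\ge(1-3\eta)p(S\cap T)\ge(1+3\eta)p(S\cap T)/\gamma.\tag{4}$$
The agents counted in (4) have an MPB edge into $S\cap T$, and they keep it when $S$ is lowered. The agents in $N(T\setminus S)$ lie outside $I(S)$, and they keep their edges into $T\setminus S$. Adding (4) to inequality (3) for $T\setminus S$ proves (3) at the new prices.

The returned vector $q$ satisfies $q_j=(1\pm3\eta)p_j$. For $S\not\ni j^*$, condition (1) follows from (3). For $S\ni j^*$ with complement $T$, the termination of Step 3 gives
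$$B(N(S))=1-B(I(T))\ge1-q(T)=q(S).\qquad\square$$

### 4.2 Convergence

**Lemma 5.** *The potential $\Psi$ never decreases. Each aborted round increases it by at least $2\eta^2$.*

*Proof.* If Step 1 replaces $v$ by $v'$, Jensen's inequality gives
$$\Psi(v')-\Psi(v)\ge a\big[\langle p,v'-v\rangle+G(v')-G(v)\big]\ge0.$$

Now consider raising or lowering $S$. Let $x=p(S)/p([m])$ and $\phi(t)=\ln(1-x+xe^t)$. The move changes $\ln p([m])$ by $\phi(\pm a)$. Since $p_{j^*}\ge1/m$, we have $1-x\ge1/(2m)$.

The function $\psi(t)=\phi(t)-tx$ satisfies $\psi(0)=\psi'(0)=0$ and $\psi''(t)\ge x(1-x)e^{-|t|}$. Put $t_0=80m\eta\le\min\{a,1/2\}$. By convexity,
$$\psi(\pm a)\ge\frac a{t_0}\psi(\pm t_0)\ge\frac{at_0x(1-x)}4\ge10\eta ax.$$

When $S$ is raised, $B(N(S))\le(1+5\eta)x$ and $\phi(a)\ge(1+10\eta)ax$. Hence $\Psi$ gains at least $4\eta\phi(a)$. When $S$ is lowered, $B(I(S))\ge(1-4\eta)x$. Hence $\Psi$ gains at least $6\eta ax\ge4\eta|\phi(-a)|$. In an aborted round, $\ln p([m])$ moves by at least $\eta/2$ in total, which gives the claim. ∎

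**Lemma 6.** *There are $O(m^2(K^2+\log m))$ rounds, each with $O(mK)$ moves.*

*Proof.* Suppose $\alpha\le1$. The first execution of Step 1 gives a maximizer $v^1$ of $\operatorname{avg}(v)+G(v)$. For every $v\in[0,K]^m$, Hoeffding's lemma and Jensen's inequality give
$$\Psi(v)\le\ln m+a\big(\operatorname{avg}(v)+G(v)\big)+a^2K^2/8\le\Psi(v^1)+a^2K^2/8.$$
Since $a\le160m\eta$, Lemma 5 allows $O(m^2K^2)$ rounds.

Suppose $\alpha>1$, and let $\kappa=\sum_iB_ik_{ij_0}$. Initially $\Psi\ge a\kappa$. For any $v$, bounding each minimum in $G$ by its term at a largest coordinate of $v$ gives $\Psi(v)\le\ln m+a\kappa$. So $O(m^2\log m)$ rounds are aborted.

Within a round and before an abort, $\ln p([m])\le\eta$ and $\Psi$ has not decreased. Hence $G$ has fallen by at most $\eta/a<1$ since Step 1. Since always $0\le G(v)+\max_jv_j\le K$, no coordinate exceeds $2K$. This bounds the number of raises.

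By (4) with $T=\{j\}$, every lowered chore $j$ has an MPB edge. By (2), it satisfies $v_j\ge v_{j^*}-K\ge-K$ before the move. This bounds the number of lowerings. ∎

All exponents are $O(K)$, so all numbers have polynomial length. Logarithms occur only in the analysis. A final maximum flow gives the allocation, which proves Theorem 1.

## 5 CLS-Hardness for the CEEI Model

We reduce from the following CLS-hard problem, rescaled from the unit box.

**Problem** (Quadratic KKT [FGHS24]).
**Given:** a rational polynomial $q(x)=x^TQx+b^Tx$ with $Q$ symmetric, and $\varepsilon>0$ in binary.
**Find:** $x\in[-1,1]^N$ such that $\partial_iq(x)\le\varepsilon$ whenever $x_i<1$, and $\partial_iq(x)\ge-\varepsilon$ whenever $x_i>-1$.

Scale $q$ and $\varepsilon$ so that the absolute values of the entries of $Q$ and $b$ sum to at most $\kappa=1/(6N)$. It suffices to find, or to approximate within $\delta$, a point of the box with
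$$\langle\nabla q(x),x'-x\rangle\le\delta\quad\text{for all }x'\in[-1,1]^N.\tag{5}$$
Indeed, moving the coordinates within $\sqrt\delta$ of $\pm1$ to the boundary then gives a solution with error $O(\sqrt\delta)$.

### 5.1 Difference Programs with Small Weights

A *difference program* consists of a strongly connected digraph on a set $U$, positive rational arc lengths $c_{uw}$, positive integer weights $a_u$, and a rational vector $s$ with $\sum_us_u=0$. A vector $v\in\mathbb R^U$ is *feasible* if $v_w-v_u\le c_{uw}$ on every arc. Put
$$A=\sum_ua_u,\qquad\bar v=\frac1A\sum_ua_uv_u,\qquad E(v)=\frac12\sum_ua_u(v_u-\bar v)^2-\langle s,v\rangle.$$
Feasibility and $E$ are unchanged by adding a constant to all coordinates. A feasible $v$ is *$\zeta$-critical* if $\langle\nabla E(v),v'-v\rangle\le\zeta$ for all feasible $v'$. This implies
$$E(v')\le E(v)+\zeta+\frac12\sum_ua_u(v'_u-v_u)^2.\tag{6}$$

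**Lemma 7.** *Given $q$ and $\delta\in(0,1)$, one can construct in polynomial time a number $\zeta>0$ and a difference program with polynomially bounded weights such that an explicit linear map sends every $\zeta$-critical point to a solution of (5).*

*Proof.* **Chains.** Let $\delta_t=2^{1-t}$. A *chain* of length $L$ on two existing variables $y_0^+,y_0^-$ adds variables $y_t^\pm$ for $1\le t\le L$, with the difference constraints
$$y_t^+\ge\max(y_{t-1}^+,y_{t-1}^-)-\delta_t,\qquad y_t^-\le\min(y_{t-1}^+,y_{t-1}^-)+\delta_t,\qquad y_t^+-y_t^-\le2\delta_t.$$
Its *defect* $\Delta$ is the total slack of the first two inequalities over all $t$. The chain is *taut* if $\Delta=0$. If we move each of $y_0^\pm$ by at most $e$ and make the chain taut, every variable moves by at most $e+\Delta$.

Write $z_t=(y_t^+-y_t^-)/2$. A taut chain has the same midpoint $(y_t^++y_t^-)/2$ at all levels, and it is feasible if $|z_0|\le2$. Define the affine functions
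$$\Lambda_r=\sum_{t=r+1}^L(2\delta_tz_t+\delta_t^2),\qquad\text{so that}\qquad z_r^2-\Lambda_r=z_L^2-\sum_{t=r+1}^L\big[(z_t+\delta_t)^2-z_{t-1}^2\big].$$
In a feasible chain, $z_t+\delta_t=|z_{t-1}|+\sigma_t$, where $\sigma_t\ge0$ and $\sum_t\sigma_t=\Delta/2$. Therefore
$$z_r^2-\Lambda_r\le\delta_L^2,\qquad z_0^2-\Lambda_0\le\delta_L^2-\frac{\Delta^2}{4L},\qquad z_r^2-\Lambda_r\ge0\ \text{ if the chain is taut}.\tag{7}$$

**Variables and weights.** Start with $2N$ *terminals* $v_{\pm1},\dots,v_{\pm N}$, and require any two to differ by at most $2$. Build a *first-tier* chain $y^\pm_t(u,w)$ on each ordered pair $(u,w)$ of distinct terminals. For $t\ge1$, call $y_t^+(u,w)$ and $y_t^-(-u,-w)$ *twins*. Build a *second-tier* chain on each pair of twins. The resulting constraint digraph is strongly connected.

Let $n_1$ and $n_2$ be the numbers of variables added in the two tiers. Second-tier variables get weight $1$, and first-tier variables get weight $a_1=12Ln_2$. With $h=a_1n_1+n_2$, terminals get weight $a_0=3000N^3Lh$.

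**Objective.** Let $\mu$ be the mean of the terminals, and set
$$x_i=\frac{v_i-v_{-i}}2,\qquad\xi_i=\frac{v_i+v_{-i}}2-\mu,\qquad F=q(x)-\kappa\|\xi\|_2^2.$$
As a form in the terminals, the quadratic part of $F$ has a symmetric matrix $C$ with zero row sums and $|C_{uw}|\le3\kappa/4$. Hence, summing over terminals,
$$\frac12\sum_u(v_u-\mu)^2=F-b^Tx+\sum_{u\ne w}g_{uw}\Big(\frac{v_u-v_w}2\Big)^2,\qquad g_{uw}=\frac1{2N}+2C_{uw}\in\Big[\frac1{4N},\frac1N\Big].$$
Choose $s$ so that, up to a constant that we absorb into $E$,
$$\langle s,v\rangle=-a_0b^Tx+a_0\sum_{\text{first tier}}g_{uw}\Lambda_0+\sum_{\text{second tier}}\Big(a_1\Lambda_0+\sum_{t=1}^L\Lambda_t\Big).$$
This expression involves only differences, so $\sum_us_u=0$.

From now on, translate vectors so that $\mu=0$. Levels $0,\dots,L$ of the second-tier chains partition the non-terminals into pairs. Thus
$$E=a_0F+a_0\sum_{\text{first tier}}g_{uw}(z_0^2-\Lambda_0)+\sum_{\text{second tier}}\Big(a_1(z_0^2-\Lambda_0)+\sum_{t=1}^L(z_t^2-\Lambda_t)\Big)+R.\tag{8}$$
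Here $R=\sum_\pi a_\pi\mu_\pi^2-A\bar v^2/2$, where the pair $\pi$ has midpoint $\mu_\pi$ and members of weight $a_\pi$. Since $A\bar v=2\sum_\pi a_\pi\mu_\pi$, Cauchy–Schwarz gives $R\ge0$.

**Critical points.** Let $v$ be $\zeta$-critical, and let $\Delta_1,\Delta_2$ be its largest defects in the two tiers. If the terminals were $\pm x_i$ and all chains were taut, every $\mu_\pi$ would be zero. So $|\mu_\pi|\le\|\xi\|+\Delta_1$ for twins, and $|\mu_\pi|\le\|\xi\|+\Delta_1+\Delta_2$ for the other pairs. It follows that
$$R\le\tfrac32\big(h\|\xi\|^2+h\Delta_1^2+n_2\Delta_2^2\big).$$

Take any feasible terminal values with mean zero, each within $e$ of its value in $v$. Extend them by taut chains to a vector $v'$. Twins then differ by at most $4$, so $v'$ is feasible. By (7) and (8), $E(v')\ge a_0F(v')$. Moreover,
$$\tfrac12\sum_ua_u(v'_u-v_u)^2\le\tfrac32\big(Ae^2+h\Delta_1^2+n_2\Delta_2^2\big).$$

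Insert these bounds into (6), and bound $E(v)$ by (7) and (8). The coefficient of $\Delta_1^2$ is $3h-a_0/(16NL)\le0$. The coefficient of $\Delta_2^2$ is $3n_2-a_1/(4L)=0$. Dividing by $a_0$ leaves
$$F(v')\le F(v)+\frac{\|\xi\|^2}{2000N^3}+5Ne^2+\zeta',\qquad\zeta'=\zeta+5N\delta_L^2.\tag{9}$$

We apply (9) to the terminal values $(1-\tau)v_{\pm i}\pm\tau x'_i$. These are feasible for all $x'\in[-1,1]^N$ and $\tau\in[0,1]$.

First take $x'=x$ and $\tau=1/(60N^2)$. Then $e\le\tau\|\xi\|$, and $F$ gains at least $\kappa\tau\|\xi\|^2$. Since $\kappa\tau-5N\tau^2=1/(720N^3)$, we obtain $\|\xi\|^2/(2000N^3)\le\zeta'$.

Next take any $x'$ and $\tau=\sqrt{\zeta'}$. Then $e\le3\tau$, and $\|\xi\|$ does not grow. Hence
$$q(x+\tau(x'-x))-q(x)\le45N\tau^2+2\zeta',$$
which gives $\langle\nabla q(x),x'-x\rangle\le48N\sqrt{\zeta'}$. Choose $\zeta$ and $L=O(1+\log(N/\delta))$ so that this is at most $\delta$. ∎

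### 5.2 Exponential Precision from Small Integers

A *Prouhet–Tarry–Escott (PTE) pair* of order $r$ and size $J$ consists of disjoint nonempty multisets $X,Y$, each of at most $J$ integers from $[0,J]$, whose $k$-th power sums agree for $0\le k\le r$.

**Lemma 8.** *There is a PTE pair of order $r$ and size $O(r^3)$. A pair of size $\exp(O(\log^4r))$ can be found in time $\exp(O(\log^4r))$.*

*Proof.* The first claim is the classical pigeonhole argument. The $2^J$ subsets of $[J]$ have at most $(J^{r+1}+1)^{r+1}$ vectors of power sums. Take two subsets with the same vector and delete their intersection.

For the second claim, Belov and Konyagin [BK96] prove that there are integers $e_1\ge\dots\ge e_{r+1}\ge1$ and a number $e_0=O(\log^3r)$ such that $e_0+\sum_{k\ge1}e_k\cos kt\ge0$ for all $t$. Nonnegativity forces $e_1\le2e_0$.

Let $P(z)=\prod_{k\ge1}(1-z^k)^{e_k}$. We bound $P$ by the standard argument for such products (see [Odl82]). Put $\rho=1-1/\sum_{k\ge1}e_k$. Since $|1-w|\le\rho^{-1/2}|1-\rho w|$ for $|w|=1$,
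$$\ln|P(e^{it})|\le1-\sum_{j\ge1}\frac{\rho^j}j\sum_{k\ge1}e_k\cos(jkt)\le1+e_0\ln\frac1{1-\rho}=O(\log^4r).$$
So the coefficients of $P$ have absolute value at most $\exp(O(\log^4r))$. As $(1-z)^{r+1}$ divides $P$, the exponents of its positive and negative terms, counted with multiplicity, form a PTE pair. There are only $\exp(O(\log^4r))$ candidate sequences $(e_k)$, and we try them all. ∎

**Lemma 9.** *Given a PTE pair of order $r$ and size $J$, one can find in time $\mathrm{poly}(r,J)$ numbers $\rho_1,\dots,\rho_r$ with the following properties. Each $\rho_\ell$ is a product of at most $J$ ratios of integers from $[1,120J^5]$. Both $\rho_\ell-1$ and $\ln\rho_\ell$ lie in $[2^{-\ell}/12,\,2^{1-\ell}]$.*

*Proof.* Translating and swapping, assume $0\in X$. Let $P_X(t)=\prod_{x\in X}(t+x)$, define $P_Y$ likewise, and put $\phi=P_X/P_Y$. Then $\phi(0)=0$. For $t\ge8J^2$, expanding the logarithms gives
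$$|\ln\phi(t)|\le J\sum_{k>r}(8J)^{-k}\le8^{-r}/4.$$
Hence there is a largest $t_0>0$ with $|\phi(t_0)-1|=2^{-\ell}$, and $t_0<8J^2$.

On $[t_0,t_0+1/J]$, the polynomial $P_Y$ grows by a factor less than $3$. So $D=P_X-P_Y$ satisfies $|D|\le3|D(t_0)|$ there. Markov's inequality for polynomials gives $|D'|\le6J^3|D(t_0)|$ on this interval. Therefore
$$2^{-\ell}/6\le|\phi(t)-1|\le2^{-\ell}\qquad\text{for }t_0\le t\le t_0+1/(12J^3).$$
Enumerate the positive multiples of $1/(12J^3)$ up to $8J^2+1$ to find a $t$ satisfying these two bounds. Set $\rho_\ell=\max\{\phi(t),1/\phi(t)\}$. ∎

By greedy expansion, every number in $[0,1]$ can now be approximated from below within $2^{1-r}$ by a sum $\sum_\ell k_\ell\ln\rho_\ell$ with integers $0\le k_\ell\le48$. The same holds for sums $\sum_\ell k_\ell(\rho_\ell-1)$.

### 5.3 Agent and Chore Sets

Take the program and the tolerance $\zeta$ from Lemma 7. Let $\theta=2^{-\nu}$ and $r=2\nu+1$, where $\nu$ is a sufficiently large polynomial in the input length. Fix a PTE pair of order $r$ from Lemma 8.

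**Agents.** For each $u\in U$, we build a rooted tree $T_u$ of agents whose edges are labelled by ratios from Lemma 9. The *nominal wage* $\omega_i$ is the product of the labels from the root to $i$. The tree consists of the following paths from the root.

- For each arc $(u,w)$, there is a path to an agent $i_{uw}$ with $\ln\omega_{i_{uw}}=\theta c'_{uw}$, where $c_{uw}-\theta\le c'_{uw}\le c_{uw}$.
- For each $\ell\le r$, there is a path to a *reference agent* with nominal wage $\rho_\ell$.

Along each path, use a factor at least one when the current product is at most one, and a factor below one otherwise, until one kind runs out. All nominal wages then lie within a factor $120J^5$ of one.

Let $H$ be the size of the largest tree. Add leaves with label $1/1$ until $|T_u|=a_uH$ for every $u$. Put $Z=\max\{n,120J^5,100r\}$, and give every agent the same requirement $M=Z^{11}$. For either size bound in Lemma 8, $\theta Z^{12}$ is exponentially small in $\nu$. In particular, $MH\theta|s_u|\le1$.

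**Chores.** A tree edge from $i$ to its child $i'$ with label $b/b'$ gets a *link chore*. It has disutility $Z^8b$ for $i$ and $Z^8b'$ for $i'$. Its *nominal price* is
$$\hat p_j=\omega_iZ^8b=\omega_{i'}Z^8b'\in[Z^7,Z^{10}].$$
Each agent $i$ also gets a *private chore*, for which she has an integer disutility $d_i$. Its nominal price is $\omega_id_i$.

Call the agent–chore pairs just described *tree pairs*. The *nominal flow* $\hat f$ gives each private chore to its agent and splits each link chore equally between its two agents. Let $\hat e_i$ be the resulting earning of $i$. Links contribute at most $M/2$ to it.

First choose each $d_i$ so that $|\hat e_i-M|\le Z$. We then tune the total nominal price $\hat P_u$ of the chores of $T_u$. Adjust the root's $d_i$ until $\hat P_u$ falls short of $MH(a_u-\theta s_u)$ by an amount in $[0,1)$. Moving one unit from the root's $d_i$ to that of the $\ell$-th reference agent increases $\hat P_u$ by $\rho_\ell-1$. Greedy expansion therefore achieves
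$$|\hat P_u-MH(a_u-\theta s_u)|\le\theta^2,\qquad|\hat e_i-M|\le2Z^2.\tag{10}$$
Every tree pair carries nominal flow at least $Z^7/2$.

**Remaining disutilities.** For each arc $(u,w)$, agent $i_{uw}$ has the same disutility for the private chore of the root of $T_w$ as that root does. We call this a *cross pair*. Every other pair gets
$$d_{ij}=\big\lceil(1+Z^{-6})\hat p_j/\omega_i\big\rceil.$$
All disutilities are integers in $[1,Z^{13}]$. The *reduced cost* $r_{ij}=\ln(\omega_id_{ij}/\hat p_j)$ is $0$ on tree pairs and $\theta c'_{uw}>0$ on cross pairs. On all other pairs it lies in $[Z^{-6}/2,\,2Z^{-6}]$.

### 5.4 Every Equilibrium Gives a Critical Point

Let $(p,f)$ be a CEEI with requirements $M$. Put $y_j=\ln(p_j/\hat p_j)$ and $y_i=\ln(\lambda_i/\omega_i)$. Then $y_j-y_i\le r_{ij}$, with equality whenever $f_{ij}>0$.

**Lemma 10.** *The function $y$ is constant on the agents and chores of each tree.*

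*Proof.* If $i$ works on $j$, then $y_j\ge y_i\ge y_{j'}-2Z^{-6}$ for every chore $j'$. Also, $\sum_jp_j=nM$ and $|\sum_j\hat p_j-nM|\le1$. Hence $\sum_j|p_j-\hat p_j|\le3Z^6$.

Fix a threshold, and let $S$ contain the agents and chores whose $y$-value exceeds it. Under $f$, agents in $S$ work only on chores in $S$. So their total requirement is at most the total price of those chores.

No tree pair joins an agent outside $S$ to a chore in $S$. So the nominal flow leaving $S$ equals the nominal earning of its agents minus the nominal price of its chores. By (10), this is at most $2Z^3+3Z^6<Z^7/2$. Thus no tree pair leaves $S$ either, whatever the threshold. ∎

Write $\theta v_u$ for the value of $y$ on $T_u$.

**Lemma 11.** *The vector $v$ is $\zeta$-critical.*

*Proof.* In this proof, the constants in $O(\cdot)$ depend only on the difference program and are at most exponential in a polynomial of its size.

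The cross pairs give $v_w-v_u\le c'_{uw}$, so $v$ is feasible. By strong connectivity, all values of $y$ lie within $O(\theta)<Z^{-6}/2$ of each other. Hence only tree pairs and cross pairs carry flow.

Let $f_{uw}$ be the flow on the cross pair of the arc $(u,w)$, and put
$$g_u=\frac{\hat P_ue^{\theta v_u}-MHa_u}{MH\theta}.$$
The numerator is the flow on arcs entering $u$ minus the flow on arcs leaving $u$. So $\sum_ug_u=0$. Moreover, every $v''$ that is feasible for the lengths $c'$ satisfies
$$MH\theta\,\langle g,v''-v\rangle=\sum_{(u,w)}f_{uw}(v''_w-v''_u-c'_{uw})\le0.\tag{11}$$

Some $g_u$ is nonnegative and some is nonpositive. By (10) and the bounded spread of $v$, this gives $v=O(1)$. Consequently $g_u=a_uv_u-s_u+O(\theta)$. Summing over $u$ gives $\bar v=O(\theta)$, and so $g=\nabla E(v)+O(\theta)$.

Finally, take any feasible $v'$, translated so that $v'=O(1)$. The vector $v''=(1-\theta/\min c_{uw})v'$ is feasible for $c'$. Thus (11) gives $\langle\nabla E(v),v'-v\rangle\le O(\theta)\le\zeta$. ∎

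*Proof of Theorem 2.* Given the PTE pair, the market can be written in unary in time polynomial in $J$ and the input length. From its equilibrium prices we approximate $v$ to the required precision. Lemmas 7 and 11 then solve Quadratic KKT. The PTE pair depends only on the input length. By Lemma 8, it can be supplied as polynomial advice or computed in quasi-polynomial time. ∎

## 6 A Dichotomy for the Exchange Model

### 6.1 Algorithm for Two Values

Scale the values to $\{1,\beta\}$ with $\beta>1$. Call a chore *easy* for an agent if her disutility for it is $1$. After rescaling constant rows, every agent has an easy chore. Let $\Gamma(S)$ be the set of agents with an easy chore in $S$, and let $b_i=\sum_jw_{ij}$.

**Lemma 12.** *Let $S$ maximize $|S|-b(\Gamma(S))$. Setting the price to $\beta$ on $S$ and to $1$ elsewhere gives exact CE prices.*

*Proof.* At these prices, $b_i\le B_i\le\beta b_i$. The MPB chores of an agent in $\Gamma(S)$ are her easy chores in $S$. The MPB chores of any other agent are her easy chores together with all of $S$.

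For $T$ disjoint from $S$, maximality gives
$$p(T)=|T|\le b(\Gamma(T)\setminus\Gamma(S))\le B(\Gamma(T)\setminus\Gamma(S)).$$
By Hall's theorem, the agents outside $\Gamma(S)$ can complete all chores outside $S$ without exceeding their requirements.

For $A\subseteq\Gamma(S)$, let $T$ be the set of chores in $S$ that are easy for some agent in $A$. Then $A$ is disjoint from $\Gamma(S\setminus T)$, so maximality gives $b(A)\le|T|$. Hence $B(A)\le p(T)$. By Hall's theorem, the agents in $\Gamma(S)$ can meet their requirements within $S$ without over-allocating any chore.

Since $B([n])=p([m])$, the unmet requirement outside $\Gamma(S)$ equals the unassigned value in $S$. All pairs between these agents and chores are MPB edges, so the flow can be completed. ∎

The set $S$ is found by a minimum cut, and the allocation by a maximum flow. This proves the first part of Theorem 3.

### 6.2 PPAD-Hardness for Three Values

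Scale three values of $V$ to $1<b<c$. We reduce from the following problem, which is PPAD-hard even when every node is an input of at most one gate [DFHM22].

**Problem** (Pure-Circuit).
**Given:** a set of nodes, each an output of exactly one NOT, OR or PURIFY gate.
**Find:** an assignment of values in $\{0,1,\bot\}$, where $0$ and $1$ are called *pure*, satisfying these rules.

- NOT negates a pure input.
- OR outputs $1$ if either input is $1$, and outputs $0$ if both are $0$.
- PURIFY has one input and two outputs. At least one output is pure, and both outputs copy a pure input.

Choose rationals $\omega<1$ and $\tau$ with
$$\omega c>\max\{b,\,c+1-b\},\qquad1<\tau<c/b.$$
Fix $\varepsilon\in(0,1/2)$ small enough for the strict inequalities in Lemma 13 and its proof.

**Agents and chores.** A *cell* $g$ consists of $\sigma_g$ identical chores and one or two agents, its *workers*. There is also a sufficiently large supply of *anchor* chores. Every disutility not specified below is $c$.

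- **NOT$(x)$.** One worker has disutility $1$ for $g$ and owns $\omega\sigma_g$ units of cell $x$. A second worker has disutility $b$ for $g$ and owns $(b-1)\sigma_g/c$ anchor units.
- **OR$(x_1,\dots,x_k)$.** The worker has disutility $1$ for $g,x_1,\dots,x_k$ and owns $2\sigma_g$ anchor units.
- **DRIFT$(x,y)$.** The worker has disutility $1$ for $g$ and $b$ for $y$. She owns $\tau\sigma_g$ units of $x$.

We say that a cell *reads* its arguments. We will choose sizes so that every cell $g$ satisfies one of two conditions:

- its only reader is a NOT cell of size at most $\sigma_g/\omega$; or
- its readers have total size at most $\varepsilon\sigma_g/(4c^2)$.

In both cases, the workers of its readers own at most $\sigma_g$ units of $g$. One additional agent owns everything left over, including some anchor units. Every agent has a nonzero endowment and all disutilities are finite, so the sufficient conditions for existence used in [CGMM22] hold.

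**Prices.** Consider a $(1-\varepsilon)$-approximate CE, scaled so that the largest price is $c$. Identical chores have equal prices. Every wage is at least $1$, so all prices lie in $[1,c]$. A chore performed at disutility $c$ must have price $c$. In particular, anchors have price $c$.

If $p_g<c$, then $g$ is performed only by its own workers and by workers of OR and DRIFT cells that read it. By the size conditions, the latter earn at most $\varepsilon\sigma_g$ in total.

We interpret price $1$ as the value $0$, price $c$ as the value $1$, and any other price as $\bot$.

**Lemma 13.** *The cells behave as follows.*

1. *A NOT cell negates a pure input.*
2. *The price of an OR cell is the largest price among its inputs.*
3. *If $x$ and $y$ have opposite pure values, then $g=\mathrm{DRIFT}(x,y)$ copies $y$. In all cases,*
$$p_g\le\max\{1,p_y/b\}\quad\text{or}\quad p_g\ge(1-\varepsilon)\tau p_x,\qquad\text{where }(1-\varepsilon)\tau>1.$$

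*Proof.* Consider a NOT cell $g$. Its first worker works only on $g$ when $p_g>1$. Its second worker works only on $g$ when $p_g>b$, and does not work on $g$ when $p_g<b$.

Suppose $p_x=c$. If $1<p_g\le b$, then $p_g\ge(1-\varepsilon)\omega c>b$. If $p_g>b$, then $p_g\ge(1-\varepsilon)(\omega c+b-1)>c$. Both are contradictions, so $p_g=1$.

Suppose $p_x=1$. If $p_g<b$, then $p_g\le(1+\varepsilon)\omega+\varepsilon<1$. If $b\le p_g<c$, then $p_g\le(1+\varepsilon)(\omega+b-1)+\varepsilon<b$. So $p_g=c$.

Now let $g$ have a single worker. Let $\sigma_gW$ be the value of her endowment, and let $\lambda$ be her best wage outside $g$. If $p_g<c$, she must perform part of $g$. If $p_g>\lambda$, she works only on $g$. Hence
$$p_g<c\ \Rightarrow\ \lambda\le p_g\le(1+\varepsilon)W+\varepsilon,\qquad\quad p_g>\lambda\ \Rightarrow\ p_g\ge(1-\varepsilon)W.\tag{12}$$

For an OR cell, $W=2c$ and $\lambda$ is the largest input price. So (12) gives $p_g=\lambda$.

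For a DRIFT cell, $W=\tau p_x$ and $\lambda=\max\{1,p_y/b\}$. The second implication in (12) gives the stated alternative. It also gives $p_g=1$ when $(p_x,p_y)=(c,1)$. When $(p_x,p_y)=(1,c)$, we have $\lambda=c/b>(1+\varepsilon)\tau+\varepsilon$, so the first implication gives $p_g=c$. ∎

**Purification gadget.** Given an input cell $u$, let $X_0=\{u\}$ and $Y_0=\{\mathrm{NOT}(u)\}$. For every $x\in X_t$ and $y\in Y_t$, create the new cells $\mathrm{DRIFT}(y,x)$ and $\mathrm{DRIFT}(x,y)$. Add the former to $X_t$ and the latter to $Y_t$, obtaining $X_{t+1}$ and $Y_{t+1}$.

Stop after a constant number $T$ of steps with $\min\{b,(1-\varepsilon)\tau\}^T>c^3$. Let $\mathcal Z$ consist of $X_T$ and the negations of the cells in $Y_T$. The two outputs are
$$\mathrm{OR}(\mathcal Z)\qquad\text{and}\qquad\mathrm{NOT}\big(\mathrm{OR}(\mathrm{NOT}(z):z\in\mathcal Z)\big).$$

**Lemma 14.** *This gadget satisfies the PURIFY rule.*

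*Proof.* If $u$ is pure, then by induction all cells in $X_T$ copy it and all cells in $Y_T$ negate it. So both outputs copy $u$.

In general, we claim that some cell in $X_T\cup Y_T$ is pure. Suppose not, and consider
$$\Phi_t=\frac{\max_{g\in X_t\cup Y_t}p_g}{\min_{g\in X_t}p_g\cdot\min_{g\in Y_t}p_g}\in[c^{-2},c].$$
Let $x$ be a most expensive cell of $X_t\cup Y_t$, and let $y$ be a cheapest cell on the other side. The cell $\mathrm{DRIFT}(x,y)$ joins the side of $y$, and its price exceeds $1$. By Lemma 13, its price is at most $p_y/b$ or at least $(1-\varepsilon)\tau p_x$. Hence $\Phi_{t+1}\ge\min\{b,(1-\varepsilon)\tau\}\,\Phi_t$, contradicting the choice of $T$.

So some cell in $\mathcal Z$ is pure. If its value is $1$, the first output is $1$. If its value is $0$, the second output is $0$. ∎

*Proof of the second part of Theorem 3.* Represent each node of the circuit by a cell of size one. Replace each gate by a NOT cell, an OR cell or the purification gadget. Each replacement is acyclic and has constantly many cells, and each node feeds at most one of them. We can therefore meet the second size condition by letting sizes decrease sufficiently fast in topological order.

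To each output, append a chain of NOT cells of constant even length. Let the sizes along the chain grow by a factor of at most $1/\omega$ per cell and end at one. The last cell of the chain is the cell of the output node. These chains meet the first size condition and preserve pure values.

All sizes come from a fixed finite set of rationals, so a common constant multiple makes them integers. By Lemmas 13 and 14, the node prices in every $(1-\varepsilon)$-approximate CE solve the Pure-Circuit instance. ∎
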